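\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\M}{{\mathbf M}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\db}{\bar\partial}
\newcommand{\dM}{\bar\partial_{\mathbf M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title[Sharp Lipschitz and analytic estimates for $\dM$]
{Sharp Lipschitz and analytic estimates for operator $\dM$
on a $q$-pseudoconcave CR manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact generic CR submanifold $\M$ that satisfies condition $Y(r)$
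we construct a homotopy formula
$$f=\dM\bR_r(f)+\bR_{r+1}(\dM f)+\bH_r(f)$$
in which $\bH_r$ has finite rank and $\bR_r,\bR_{r+1}$ map the Lipschitz
space $\Gamma^{p,\alpha}$ to $\Gamma^{p,\alpha+1}$. The estimate is local,
and its growth in $p$ is governed only by the local regularity of $\M$.
In particular $\bR_r(f)$ is real analytic, or belongs to a given Gevrey or
Denjoy--Carleman class, wherever $f$ and $\M$ do. The Levi form may be
degenerate. We show that Kohn's canonical solution then lacks this property
in general.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\M$ be a compact $C^\infty$ generic submanifold of real codimension
$m\ge1$ in a complex manifold $\G$ of dimension $n>m$. Put $\nu=n-m$ and
$d=\dim\M=2\nu+m$. Near each point of $\M$ there are holomorphic coordinates
$z=(z',z'')\in\C^\nu\times\C^m$ in which
\begin{equation}\label{graph}
\M=\{\rho=0\},\qquad \rho=(\rho_1,\dots,\rho_m)=\varphi(z',\Re z'')-\Im z''.
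\end{equation}
In such a \emph{chart} we use $(z',\Re z'')$ as coordinates on $\M$ and write
$(0,r)$-forms as $\sum f_J\,d\bar z'_J$. A norm of a form is the maximum of
the norms of its coefficients. A \emph{current} is a form with distribution
coefficients, and $\|f\|_{-a}$ is its norm in the Sobolev space $H^{-a}(\M)$.

For $\xi\in\R^m\setminus0$ let $\rho_\xi=\sum\xi_k\rho_k$. The Levi form in
the direction $\xi$ is the restriction of the complex Hessian of $\rho_\xi$
to the complex tangent space $T^c_z(\M)$. The manifold is
\emph{$q$-pseudoconcave} if all these forms have at least $q$ negative
eigenvalues. It satisfies \emph{condition $Y(r)$} if each of them has at least
$r+1$ negative or at least $\nu-r+1$ positive eigenvalues. We denote by $\Y$
the set of those $r\in\{0,\dots,\nu\}$ for which $Y(r)$ holds, and we assume
that $\Y\neq\emptyset$. For a $q$-pseudoconcave manifold
$$\Y\supset\{0,\dots,q-1\}\cup\{\nu-q+1,\dots,\nu\}.$$

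Let $X_i$ be finitely many real vector fields that span $T^c(\M)$. Since
$\Y\ne\emptyset$, they span $T(\M)$ together with their first brackets. Let
$\delta$ be the associated control distance. Write $\Lambda^s$ for the
ordinary H\"older spaces. For $U\subset\M$ and $0<\alpha<1$ put
$|f|_{0,U}=\sup_U|f|$ and
$$|f|_{\alpha,U}=|f|_{0,U}+\sup_{x,y\in U}\frac{|f(x)-f(y)|}{\delta(x,y)^\alpha},
\qquad
|f|_{\alpha+1,U}=\|f\|_{\Lambda^{(\alpha+1)/2}(U)}+\sum_i|X_if|_{\alpha,U}.$$
For $\gamma=\alpha$ or $\alpha+1$, the space $\Gamma^{p,\gamma}(\M)$ consists
of the functions whose derivatives of order at most $p$, in all directions,
have finite norm $|\cdot|_\gamma$. These are the spaces of Stein \cite{S1}
that are used in \cite{P1}.

To measure the dependence on $p$, call $\mu=(\mu_k)$ a \emph{weight sequence}
if $1=\mu_0\le\mu_1$ and $\mu_k^2\le\mu_{k-1}\mu_{k+1}$. For $U$ in a chart
and $\gamma\in\{0,\alpha,\alpha+1\}$ put
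$$\|f\|_{p,\gamma;U}=\max_{|\beta|\le p}
\frac{|\partial^\beta f|_{\gamma,U}}{|\beta|!\,\mu_{|\beta|}}.$$
Throughout the paper $c_p$ stands for a sequence of the form
\begin{equation}\label{cp}
c_p=C^{p+1}\,\mu_{p+N}/\mu_p ,
\end{equation}
where $C\geq1$ and $N$ do not depend on $p$ and may change from line to line.
A function $g$ is \emph{of class $\mu$} on $U$ if $\|g\|_{p,0;V}\le c_p$ for
every $V\Subset U$. The manifold is of class $\mu$ where the function
$\varphi$ in \eqref{graph} is.

The choice $\mu_k=1$ gives the real analytic class, and $\mu_k=k!^{s-1}$ gives
the Gevrey class of order $s$. For these, and for every Denjoy--Carleman class
with $\mu_{k+1}\le C^{k+1}\mu_k$, one can simply take $c_p=C^{p+1}$. Every
compact $C^\infty$ manifold $\M$ is of class $\mu$ for some $\mu$.

Our main result is the following.

\begin{theorem}\label{Main}
There exist linear operators $\bR_r$, $\bR_{r+1}$, $\bH_r$ $(r\in\Y)$ on
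currents, where $\bR_k$ takes degree $(0,k)$ to degree $(0,k-1)$, with the
following properties.
\begin{itemize}
\item[(i)] For $r\in\Y$ and every $(0,r)$-current $f$,
\begin{equation}\label{homotopy}
f=\dM\bR_r(f)+\bR_{r+1}(\dM f)+\bH_r(f).
\end{equation}
The operator $\bH_r$ is a projection of finite rank $\dim H^{0,r}(\M)$, and
$\dM\bH_r=0$, $\bH_r\dM=0$.
\item[(ii)] Each $\bR_k:\Gamma^{p,\alpha}_{(0,k)}(\M)\to
\Gamma^{p,\alpha+1}_{(0,k-1)}(\M)$ is bounded for all $p\ge0$ and
$0<\alpha<1$.
\item[(iii)] Let $\mu$ be any weight sequence and let $V\Subset U$ be open
subsets of a chart, with $\M$ of class $\mu$ near $\overline U$. Let
$0<\alpha<1$ and $a\ge0$. Then there is a sequence \eqref{cp} such that for
all $p\geq0$ and all $f$
\begin{equation}\label{estimate}
\|\bR_k(f)\|_{p,\alpha+1;V}\le c_p\big(\|f\|_{p,\alpha;U}+\|f\|_{-a}\big),
\qquad \|\bH_r(f)\|_{p,\alpha+1;V}\le c_p\|f\|_{-a}.
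\end{equation}
\end{itemize}
\end{theorem}

The operators do not depend on $p$, $\alpha$, $\mu$ or $U$. So $\bR_k(f)$ is of
class $\mu$ on every open set on which $f$ and $\M$ are, for all $\mu$ at once.
If $\M$ is real analytic and the norms are computed in a finite atlas, the
estimate in (ii) takes the form
$$\|\bR_k(f)\|_{\Gamma^{p,\alpha+1}}\le C^{p+1}\max_{j\le p}\frac{p!}{j!}\,
\|f\|_{\Gamma^{j,\alpha}} .$$
A factor $C^{p+1}$ already arises from a change of the atlas.

It is natural to try to obtain \eqref{estimate} from Hodge theory. This cannot
be done in any codimension.

\begin{theorem}\label{Canonical}
For all $m\ge1$ and $q\ge2$ there are a compact real analytic
$q$-pseudoconcave $\M$ of codimension $m$ with a real analytic metric, an open
set $U\subset\M$, and a smooth $\dM$-exact $(0,2)$-form $f$ vanishing on $U$,
such that the solution of $\dM u=f$ with least $L^2$ norm belongs to no Gevrey
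class of order $s<2$ on $U$.
\end{theorem}

Sharp Lipschitz estimates for $\dM$ on hypersurfaces go back to G.~B.~Folland
and E.~M.~Stein \cite{FS}. Integral formulas in higher codimension were
introduced by G.~M.~Henkin and R.~A.~Airapetyan \cite{He}, \cite{AH}.

P.~L.~Polyakov \cite{P1} stated \eqref{homotopy} and (ii), with $\bH_r$
compact, for $1\le r\le q-1$ on regular $q$-concave manifolds. Such manifolds
are $q$-pseudoconcave, so Theorem~\ref{Main} contains that statement. In
\cite{P2} he changed the barriers and treated regular $q$-pseudoconcave
manifolds in a related scale.

M.~Y.~Barkatou and C.~Laurent-Thi\'ebaut \cite{Ba}, \cite{BL} constructed local
kernels that gain half a derivative on any $q$-pseudoconcave manifold. Global
formulas with $\bH_r$ of finite rank were derived from them in \cite{LL} and
\cite{BLL}. Sharp anisotropic estimates were proved for these operators by
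Laurent-Thi\'ebaut \cite{L}, and for the operators of Hodge theory by
M.-C.~Shaw and L.~Wang \cite{SW}. Thus statements like (i) and (ii) are known,
and the new part of Theorem~\ref{Main} is (iii). The results just quoted give no
control of the constants in $p$. Moreover, the kernels are patched by smooth
partitions of unity, which do not preserve analyticity.

F.~Treves \cite{T1} and D.~S.~Tartakoff \cite{Ta} proved local analyticity of
the canonical solution when the Levi form is nondegenerate. For $m\ge2$ this
hypothesis is very restrictive: since $\xi$ can be joined to $-\xi$, it forces
the signature $(\nu/2,\nu/2)$ in every direction. Theorem~\ref{Main} does not
need it. We do not treat manifolds of finite type on which $Y(r)$ fails.

Several tools below are borrowed. The local kernel combines the partially
holomorphic barriers of \cite{AH} with exponential Cauchy--Fantappi\`e forms
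(cf.\ \cite{BA}, \cite{T2}). Cutoffs that depend on the frequency are standard
in analytic microlocal analysis (cf.\ \cite{Sj}). Corrections of finite rank
are used in \cite{LL}. Theorem~\ref{Canonical} rests on the mechanism found by
M.~S.~Baouendi and C.~Goulaouic \cite{BG}.

From now on we write $\db$ for $\dM$.

\section{Construction of the local operators.}\label{Local}

Fix $r\in\Y$ and a point of $\M$, which we take as the origin of a chart.
After a holomorphic change of coordinates, $\varphi=L(z')+O(|z|^3)$ with an
$\R^m$-valued hermitian form $L$. Put $\langle a,b\rangle=\sum a_ib_i$ and
define the hermitian matrix $L_\xi$ by
$\xi\cdot L(h')=\langle L_\xi\bar h',h'\rangle$. We identify $\partial\rho_\xi$
with the vector $(\partial\rho_\xi/\partial z_j)_{j\le n}$.

The barrier depends on a parameter
$$\sigma=(\xi,t)\in\Sigma=\R^m\times[0,\infty),\qquad \tau=|\sigma|.$$
The two alternatives in $Y(r)$ are open conditions on $\xi$ and exclude each
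other. Hence there is a smooth real function $\kappa$ on $\Sigma\setminus0$,
homogeneous of degree $0$, such that $\kappa(\xi,0)=0$ if $L_\xi$ has $r+1$
negative eigenvalues and $\kappa(\xi,0)=1$ if it has $\nu-r+1$ positive ones.
By compactness these eigenvalues can be chosen of modulus at least $c_0|\xi|$,
with $0<c_0\le1$. Choose a real $\phi\in C^\infty(\R)$ with
$$\phi(x)=0\ \text{ for } x\le-c_0,\qquad \phi(0)=1,\qquad \phi(x)\ge x+c_0/2,$$
and set $B(\sigma)=\tau\,\phi\big((1-2\kappa)L_\xi/\tau\big)$. This matrix is
smooth on $\Sigma\setminus0$, and
\begin{equation}\label{rank}
\operatorname{rank}B(\xi,0)\le
\begin{cases}\nu-r-1&\text{if }\kappa(\xi,0)=0,\\
r-1&\text{if }\kappa(\xi,0)=1.\end{cases}
\end{equation}
It takes the place of the smooth family of subspaces assumed in \cite{P1}.

For $z,\zeta\in\M$ and $h=(h',h'')=\zeta-z$ we define
\begin{equation}\label{barrier}
\eta=2(1-\kappa)\,\partial\rho_\xi(z)+2\kappa\,\partial\rho_\xi(\zeta)
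+\big(B\bar h',\,\tau h''\big),\qquad \Phi=\langle\eta,h\rangle .
\end{equation}
Let $|z|,|\zeta|<\epsilon$. Since $\rho(z)=\rho(\zeta)=0$, Taylor's formula gives
$$\Re\Phi=\big\langle(B-(1-2\kappa)L_\xi)\bar h',h'\big\rangle
+\tau\Re\langle h'',h''\rangle+O(\epsilon\tau|h|^2).$$
Also $|\Im h''|=O(\epsilon|h|)$. So for small $\epsilon$ there is $c_1>0$ with
\begin{equation}\label{positive}
\Re\Phi\ge c_1\tau|h|^2 .
\end{equation}

For fixed $z$ we use as coordinates of $\zeta$
$$v=(h',u),\qquad u_k=2\Im\langle\partial\rho_k(z),h\rangle,\quad k=1,\dots,m.$$
At $z=0$ we have $u=\Re h''$, so these are indeed coordinates. We write
$\zeta=\zeta(z,v)$. We fix a small ball of values of $v$ and a neighborhood
$\Omega\subset\M$ of the origin so small that this ball contains $v(z,\zeta)$
for all $z,\zeta\in\overline\Omega$. By the ball-box theorem \cite{NSW},
$\delta(z,\zeta)$ is comparable to $\|v\|=|h'|+|u|^{1/2}$. We have
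\begin{equation}\label{phase}
\Phi=i\,\xi\cdot u+\Psi(z,v,\sigma),
\end{equation}
where $\Psi$ is homogeneous of degree one in $\sigma$ and vanishes to second
order at $v=0$. By \eqref{positive} we can fix $c>0$ such that
$\Re\Psi\ge4c|v|^2$ for $\tau\ge1/4$.

Consider forms in $d\bar z'$, $d\bar\zeta'$, $d\sigma$ with the differential
$D=\db_z+\db_\zeta+d_\sigma$, and put
$$\omega=e^{-\Phi}\,D\eta_1\wedge\dots\wedge D\eta_n .$$
Since $Dh=0$, we have $D\Phi=\sum h_jD\eta_j$, and therefore $D\omega=0$.
Let $\vartheta(\sigma)$ be smooth, equal to $1$ for $\tau\le1$ and to $0$ for
$\tau\ge2$. For $\lambda\ge1$ and $f$ with compact support in $\Omega$ define
$$I_\lambda f(z)=\int_{(\zeta,\sigma)\in\Omega\times\Sigma}
\vartheta(\sigma/\lambda^2)\,f(\zeta)\wedge\omega\wedge d\zeta,
\qquad d\zeta=d\zeta_1\wedge\dots\wedge d\zeta_n .$$
The differentials $d\bar z'$ are moved to the left before integrating. The
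operator $I_\lambda$ lowers the degree by one and has a smooth kernel.

\begin{proposition}\label{LocalFormula}
The limit $I_\infty=\lim_jI_{2^j}$ exists. It is continuous from
$C_0^p(\Omega)$ to $C^p(\Omega)$ for every $p$, and so is its transpose. There
is a constant $c_2\ne0$ such that, with $A=I_\infty/c_2$ in degree $r$ and
$A=-I_\infty/c_2$ in degree $r+1$,
\begin{equation}\label{localformula}
f=\db Af+A\db f\quad\text{on }\Omega
\end{equation}
for every $(0,r)$-current $f$ with compact support in $\Omega$.
\end{proposition}

We first estimate the kernels that will occur. For $\lambda\ge1$ and a function
$b(z,v,\sigma)$ supported in $\tau\le2$ put
$$k_b(z,v)=\lambda^{2n}\int_\Sigma e^{-i\lambda^2\xi\cdot u}\,b\,d\sigma,
\qquad \mathcal A_b\,g(z)=\int k_b(z,v)\,g(\zeta(z,v))\,dv .$$
Let $[b]_\lambda$ be the least constant such that
$$|\partial_z^{\beta}\partial_v^{\beta'}\partial_\xi^{\beta''}b|\le
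[b]_\lambda\,\lambda^{|\beta'|}e^{-c\lambda^2|v|^2}
\qquad\text{for }|\beta|+|\beta'|\le2,\ |\beta''|\le n+2 .$$
Integrating by parts up to $n+2$ times in $\xi$, we obtain for derivatives of
total order at most two
\begin{equation}\label{kernel}
|\partial_z^\beta\partial_{h'}^{\beta'}\partial_u^{\beta''}k_b|\le
C[b]_\lambda\,\lambda^{2n+|\beta'|+2|\beta''|}(1+\lambda\|v\|)^{-2n-4}.
\end{equation}
Here $\partial_z$ is taken at fixed $v$. Note that the set $\{\|v\|<R\}$ has
volume $CR^{2n}$.

\begin{proof}[Proof of Proposition~\ref{LocalFormula}]
Replacing $\sigma$ by $\lambda^2\sigma$ and using \eqref{phase}, we find for
$\lambda\geq2$
\begin{equation}\label{dyadic}
I_\lambda-I_{\lambda/2}=\mathcal A_{b_\lambda},\qquad
b_\lambda=\big(\vartheta(\sigma)-\vartheta(4\sigma)\big)\,
e^{-\lambda^2\Psi}\,\Theta(z,v,\sigma).
\end{equation}
The smooth matrix $\Theta$ does not depend on $\lambda$. Each of its terms
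contains a factor $\partial\eta_j/\partial t$, so $\Theta=0$ at $v=0$. It
follows that $[\partial_z^\beta b_\lambda]_\lambda\le C_\beta\lambda^{-1}$; the
computation is given, in quantitative form, in Lemma~\ref{Amplitude}.
Differentiating under the integral at fixed $v$ and using \eqref{kernel}, we get
$\|\mathcal A_{b_\lambda}g\|_{C^p}\le C_p\lambda^{-1}\|g\|_{C^p}$. So the sum
over $\lambda=2^j$ converges.

If $z$ and $\zeta$ are interchanged and $\xi$ is replaced by $-\xi$, then
\eqref{positive} and \eqref{phase} keep their form and the amplitude still
vanishes on the diagonal. Hence the transposes converge in the same way. Thus
$I_\infty$ acts on currents, and it suffices to prove \eqref{localformula} for
smooth $f$.

We apply Stokes' theorem to $\vartheta(\sigma/\lambda^2)f\wedge\omega\wedge
d\zeta$. The point $\sigma=0$ contributes nothing, because $\eta$ is homogeneous
of degree one. The integral over $t=0$ involves the component of $\omega$ of
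degree $r$ in $d\bar z'$ and degree $\nu-r$ in $d\bar\zeta'$. If $\kappa=0$,
then $\db_\zeta\eta=(B\,d\bar\zeta',0)$. If $\kappa=1$, then
$\db_z\eta=(-B\,d\bar z',0)$. In both cases this component vanishes by
\eqref{rank}. Therefore
\begin{equation}\label{stokes}
\db I_\lambda f-I_\lambda\db f=\int d_\sigma\big(\vartheta(\sigma/\lambda^2)\big)
\wedge f\wedge\omega\wedge d\zeta=\mathcal A_{b}f,
\qquad b=e^{-\lambda^2\Psi}\Theta'.
\end{equation}
Here $\Theta'(z,v,\sigma)$ is smooth, independent of $\lambda$ and supported in
$1\le\tau\le2$, and $[b]_\lambda\le C$.

Substitute $(h'/\lambda,u/\lambda^2)$ for $(h',u)$ and let $\lambda\to\infty$.
By \eqref{kernel} and dominated convergence, \eqref{stokes} tends to
$$\int\Big(\int_\Sigma e^{-i\xi\cdot u-\Psi_2(z,h',\sigma)}\,
\Theta'(z,0,\sigma)\,d\sigma\Big)dv\cdot f(z),$$
where $\Psi_2$ is the quadratic part of $\Psi|_{u=0}$. By Fourier inversion,
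the integration in $u$ sets $\xi=0$ and produces the factor $(2\pi)^m$.

At $\xi=0$, $h=0$ we have
$$D\eta=2\sum_k\partial\rho_k(z)\,d\xi_k+\big(t(d\bar\zeta'-d\bar z'),0\big),$$
and hence
$$D\eta_1\wedge\dots\wedge D\eta_n=t^\nu\det(2\partial\rho/\partial z'')
\bigwedge_{j\le\nu}(d\bar\zeta_j-d\bar z_j)\wedge d\xi .$$
In the product with this form, each $d\bar\zeta'_J$ in $f$ may be replaced by
$d\bar z'_J$. On $T_z(\M)$ we have $2\partial\rho_k=i\,du_k$, so that
$\det(2\partial\rho/\partial z'')\,d\zeta=i^m\,dh'\wedge du$. Consequently
$\Theta'(z,0,(0,t))$ is the identity matrix multiplied by
$t^\nu\partial_t\vartheta(0,t)$ and by a nonzero constant independent of $z$.

Finally, $\Psi_2(z,h',(0,t))=t|h'|^2+t\langle\ell_zh',\ell_zh'\rangle$, where
$\ell_z$ is the small complex linear map whose graph is $T_z^c(\M)$. The second
term is holomorphic in $h'$. By the mean value property, the integral of
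$e^{-\Psi_2}$ over $\C^\nu$ equals $(\pi/t)^\nu$. Since
$\int_0^\infty\partial_t\vartheta(0,t)\,dt=-1$, the limit of \eqref{stokes} is
$c_2f(z)$ with a constant $c_2\neq0$.
\end{proof}

We next construct the operator that replaces multiplication by a cutoff
function. By Grauert's theorem \cite{G} we may regard a neighborhood of $\M$ in
$\G$ as a real analytic submanifold of some $\R^{n'}$, with coordinates $Z$.
After shrinking $\Omega$, we may assume that $y=(Z_1,\dots,Z_d)$ are
coordinates on $\Omega$ and that $\nu$ of the forms $\db Z_j$ are a frame there.
The exterior products $e_J$ of these $\nu$ forms are defined on all of $\M$.

Choose open sets $W\Subset\Omega_1\Subset\Omega$ containing the origin. Choose
$\chi_1\in C_0^\infty(\Omega)$ equal to $1$ on $\Omega_1$, and
$\chi\in C_0^\infty(\R^{n'})$ equal to $1$ near $\overline W$ with
$\M\cap\supp\chi\subset\Omega_1$. Put
$\langle\theta\rangle=(1+\theta\cdot\theta)^{1/2}$ and
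\begin{equation}\label{cutoff}
\begin{gathered}
\chi^{s}(Z)=(s/\pi)^{n'/2}\int e^{-s(Z-Z')\cdot(Z-Z')}\chi(Z')\,dZ',\\
F_g(Z)=(2\pi)^{-d}\int_{\R^d}e^{iy\cdot\theta}\,
\chi^{\langle\theta\rangle}(Z)\,\widehat{\chi_1g}(\theta)\,d\theta ,
\end{gathered}
\end{equation}
where the Fourier transform is taken in the coordinates $y$. We define two
operators on all of $\M$:
$$S\Big(\sum g_Je_J\Big)=\sum F_{g_J}|_\M\;e_J,\qquad
\widetilde A=\chi_1A\chi_1 .$$

\section{Boundedness of the local operators.}\label{Bounded}

All operators below map each space $H^{-a}(\M)$ continuously to some
$H^{-a'}(\M)$. Let $\mathcal W\subset\M$ be open. We say that $T$ has
\emph{type $(\gamma,\gamma')$ on $\mathcal W$} if
$$\|Tf\|_{p,\gamma';V}\le c_p\big(\|f\|_{p,\gamma;U}+\|f\|_{-a}\big)$$
for all $\mu$, $a$ and $V\Subset U\Subset\mathcal W$ as in
Theorem~\ref{Main}(iii). We say that $T$ is \emph{negligible on $\mathcal W$}
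if in the same situation $\|Tf\|_{p,0;V}\le c_p\|f\|_{-a}$. If $\mathcal W$ is
not mentioned, it is $\M$. Each property holds on a union of open sets if it
holds on each of them. Our goal in this section is the next proposition.

\begin{proposition}\label{LocalEstimate}
Let $0<\alpha<1$.
\begin{itemize}
\item[(a)] $\widetilde A$ has type $(\alpha,\alpha+1)$ on $\Omega_1$. In degree
$r$ the operator $I-\db\widetilde A-\widetilde A\db$ is negligible on $\Omega_1$.
\item[(b)] $S$ has type $(\gamma,\gamma)$ on $\Omega_1$ for $\gamma=\alpha$ and
$\gamma=\alpha+1$. It is negligible on $\M\setminus\supp\chi$, and $S-I$ is
negligible on $W$.
\end{itemize}
\end{proposition}

We begin with standard properties of the classes. Logarithmic convexity gives
$\mu_j\mu_k\le\mu_{j+k}$ and shows that $\mu_{p+N}/\mu_p$ increases with $p$.
Hence sums and products of sequences \eqref{cp}, and the shifted sequences
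$c_{p+1}$, are again bounded by sequences \eqref{cp}.

\begin{lemma}\label{Calculus}
Let $V\Subset U$.
\begin{itemize}
\item[(a)] $\|gf\|_{p,\gamma;V}\le c_p\|g\|_{p+2,0;U}\|f\|_{p,\gamma;V}$.
\item[(b)] Let $\Xi$ be a map of class $\mu$, and write the chain rule as
$$\partial^\beta(g\circ\Xi)=\sum_{|\beta'|\le|\beta|}w_{\beta\beta'}\cdot
(\partial^{\beta'}g)\circ\Xi .$$
Then for each fixed $l$ and $|\beta|\le p$ we have on compact sets
$$\sum_{\beta'}|\beta'|!\,\mu_{|\beta'|}\,\|w_{\beta\beta'}\|_{C^l}\le
c_p\,|\beta|!\,\mu_{|\beta|},$$
where $c_p$ depends only on $l$ and on the bounds for $\Xi$.
\item[(c)] The class $\mu$ is closed under differentiation, products,
composition and inversion of diffeomorphisms.
\item[(d)] There is a bounded sequence $\psi_p$ in $C_0^\infty(U)$, equal to $1$
on a fixed neighborhood of $\overline V$, with $\|\psi_p\|_{p+2,0;U}\le C^{p+1}$.
\end{itemize}
\end{lemma}

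\begin{proof}
Part (a) follows from Leibniz' rule, since $C^2$ functions are multipliers for
$|\cdot|_\gamma$. For $\mu\equiv1$, part (b) is the classical majorant estimate
of the Fa\`a di Bruno formula. In general, the derivatives of $\Xi$ of order $j$
have $C^l$ norm at most $C^{j+1}j!\,\tilde\mu_j$, where
$\tilde\mu_j=\mu_{j+N}/\mu_N\ge\mu_j$ is again a weight sequence. A term with
$|\beta'|=k$ therefore acquires an additional factor
$$\mu_k\,\tilde\mu_{j_1}\cdots\tilde\mu_{j_k}\le
\tilde\mu_1^{\,k}\,\tilde\mu_{|\beta|}\le c_p\,\mu_{|\beta|}
\qquad(j_i\ge1,\ j_1+\dots+j_k=|\beta|).$$
This proves (b), and (c) follows except for inversion. For inversion apply the
inverse function theorem of \cite{Ko}, \cite[\S4]{BM} to $\tilde\mu$. The
functions in (d) are the Ehrenpreis cutoffs
\cite[Theorem~1.4.2 and \S8.4]{Ho}.
\end{proof}

The lemma has the following consequences. The class of $\M$ does not depend on
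the chart. A change of coordinates or frames of class $\mu$ changes our norms by
at most a factor $c_p$. An operator of type $(\gamma,\gamma')$ followed by one
of type $(\gamma',\gamma'')$ has type $(\gamma,\gamma'')$. A negligible operator
has every type. By Leibniz' rule $\db$ has type $(\alpha+1,\alpha)$, because it
differentiates only along $T^c(\M)$ and $[\partial^\beta,\db]$ has order
$|\beta|$. Furthermore,
\begin{equation}\label{ideal}
\parbox{0.85\textwidth}{if $\mathcal N$ is negligible on $\mathcal W$, $T$ has
some type on $\mathcal W$, and $T'$ is arbitrary, then $T\mathcal NT'$ is
negligible on $\mathcal W$.}
\end{equation}
Finally, write $f=\psi_pf+(1-\psi_p)f$. We see that $T$ has type
$(\gamma,\gamma')$ on $\mathcal W$ if the following two estimates hold for all
sufficiently small $V\Subset U\Subset\mathcal W$ as above:
\begin{itemize}
\item[(I)] $\|Tg\|_{p,\gamma';V}\le c_p\|g\|_{p,\gamma;U}$ for $g$ supported in a
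fixed compact subset of $U$;
\item[(II)] $\|Tg\|_{p,0;V}\le c_p\|g\|_{-a}$ for $g$ vanishing on $U$.
\end{itemize}

The gain of one derivative comes from the next lemma.

\begin{lemma}\label{Gain}
For $\lambda=2,4,8,\dots$ let $b^\lambda(z,v,\sigma)$ be defined for $z\in U$
and supported in a fixed compact set of values of $v$. Suppose that
$[b^\lambda]_\lambda\le\lambda^{-1}$. Then for $V\Subset U$
$$\Big|\sum_\lambda\mathcal A_{b^\lambda}g\Big|_{\alpha+1,V}\le
C|g|_{\alpha,\M}.$$
\end{lemma}

\begin{proof}
Let $|g|_{\alpha,\M}\le1$ and $g_\lambda=\mathcal A_{b^\lambda}g$. Let
$\mathcal K_\lambda(z,\zeta)$ be the kernel of $\mathcal A_{b^\lambda}$ with
respect to a smooth measure in $\zeta$. By \eqref{kernel} the function
$\varepsilon_\lambda=\mathcal A_{b^\lambda}1$ has $C^2$ norm at most
$C\lambda^{-1}$.

Let $X_i$ act in $z$ at fixed $\zeta$. Then $X_iu=O(|v|)$, because
$\partial\rho_k(X_i)=0$. Hence \eqref{kernel} gives
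$$|P_z\mathcal K_\lambda|\le C\lambda^{2n-1+l}(1+\lambda\|v\|)^{-2n-2},$$
where $l=0$ for $P=1$, $l=1$ for $P=X_i$, and $l=2$ if $P=X_iX_j$ or $P$ is any
vector field. We also have
$$Pg_\lambda(z)=\int P_z\mathcal K_\lambda(z,\zeta)\big(g(\zeta)-g(z)\big)
+g(z)P\varepsilon_\lambda(z),\qquad |g(\zeta)-g(z)|\le C\|v\|^\alpha .$$
It follows that
$$|g_\lambda-\varepsilon_\lambda g|\le C\lambda^{-1-\alpha},\qquad
|X_ig_\lambda|\le C\lambda^{-\alpha},\qquad
|X_iX_jg_\lambda|+|\nabla g_\lambda|\le C\lambda^{1-\alpha}.$$
For nearby points $x,y\in V$ with $\delta=\delta(x,y)$ we obtain
$$\sum_\lambda|X_ig_\lambda(x)-X_ig_\lambda(y)|\le
C\sum_\lambda\min(\lambda^{-\alpha},\delta\lambda^{1-\alpha})\le C\delta^\alpha .$$
With $\epsilon=|x-y|$ we have $|g(x)-g(y)|\le C\epsilon^{\alpha/2}$, and so
$$\sum_\lambda|g_\lambda(x)-g_\lambda(y)|\le
C\sum_{\lambda^2\epsilon\le1}\epsilon\lambda^{1-\alpha}
+C\sum_{\lambda^2\epsilon>1}\big(\lambda^{-1-\alpha}
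+\lambda^{-1}\epsilon^{\alpha/2}\big)\le C\epsilon^{(1+\alpha)/2}.$$
The series $\sum|g_\lambda|$ and $\sum|X_ig_\lambda|$ are bounded as well.
\end{proof}

The dependence on $p$ is controlled by the following estimate. It holds because
in the coordinates $(z,v)$ the oscillating factor $e^{-i\xi\cdot u}$ does not
depend on $z$.

\begin{lemma}\label{Amplitude}
Suppose that $\M$ is of class $\mu$ near the points $\zeta(z,v)$ with
$z\in\overline U$, $|v|\le\epsilon$. Then on this set the functions
\eqref{dyadic} satisfy
$$[\partial_z^\beta b_\lambda]_\lambda\le
c_p\,\lambda^{-1}\,|\beta|!\,\mu_{|\beta|},\qquad|\beta|\le p .$$
\end{lemma}

\begin{proof}
The functions $\Psi$ and $\Theta$ are finite sums of products of a smooth
function of $\sigma$ and a function of $(z,v)$ of class $\mu$. Fix $\lambda$,
$v\ne0$ and $\sigma$ with $1/4\le\tau\le2$. Put $s=\lambda^2|v|^2$, and let
$\|\cdot\|$ denote the norm $\|\cdot\|_{p,0;U}$ in the variable $z$.

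By Taylor's formula, $\psi=\Psi/|v|^2$ satisfies $\|\psi\|\le c_p$. Also
$\Re\psi\ge4c$. On the half-plane $\Re x\ge4c$ the $k$-th derivative of
$e^{-sx}$ is at most $k!\,(2c)^{-k}e^{-2cs}$. So Lemma~\ref{Calculus}(b) gives
$$\|e^{-\lambda^2\Psi}\|=\|e^{-s\psi}\|\le c_p\,e^{-2cs}.$$

A derivative of $b_\lambda$ in $(v,\xi)$ of bounded order is
$e^{-\lambda^2\Psi}$ times a finite sum of products. Apart from functions of
$\sigma$, each product consists of one derivative of $\Theta$ and several
derivatives of $\lambda^2\Psi$. A factor that carries $l$ differentiations in
$v$ has norm at most
$$c_p|v|^{\max(1-l,0)}\le c_p\lambda^{l-1}(1+s)\qquad\text{or}\qquad
c_p\lambda^2|v|^{\max(2-l,0)}\le c_p\lambda^l(1+s),$$
respectively. The powers of $1+s$ are absorbed by $e^{-cs}$. It remains to
replace $p$ by $p+2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{LocalEstimate}(a)]
Off the diagonal, the kernel of $A$ is an integral
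$\int_\Sigma e^{-\Phi}\Theta''(z,\zeta,\sigma)\,d\sigma$ with $\Theta''$
homogeneous of degree $\nu-1$ in $\sigma$. Both $\Phi$ and $\Theta''$ are finite
sums of products of a smooth function of $(\zeta,\sigma)$ and a function of $z$
of class $\mu$ on $U$. For $z\in V$ and $\zeta\notin U$, inequality
\eqref{positive} gives $\Re\Phi\ge c'\tau$ with $c'>0$. As in
Lemma~\ref{Amplitude}, each $\zeta$-derivative of the integrand has norm
$\|\cdot\|_{p,0;V}$ at most $c_pe^{-c'\tau/4}$. This proves (II) for $A$. By
\eqref{localformula},
$$f-\db\widetilde Af-\widetilde A\db f=A(\db\chi_1\wedge f)
\quad\text{on }\Omega_1,$$
so it also proves the second assertion of (a).

We turn to (I). The operator $I_1$ satisfies
$\|I_1g\|_{p,0;V}\le c_p\|g\|_{-a}$ for all $g$, because $\sigma$ stays bounded
in its kernel. So only $\sum_\lambda\mathcal A_{b_\lambda}$ has to be estimated.
Choose $\epsilon$ as in Lemma~\ref{Amplitude} and a cutoff $\chi_0(v)$ supported
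in $|v|<\epsilon$ and equal to $1$ near $0$. If $U$ is small, then
$\chi_0(v(z,\zeta))=1$ for $z,\zeta\in U$. We may therefore multiply
$b_\lambda$ by $\chi_0$.

Let $|\beta|\le p$. We differentiate at fixed $v$ and use the chain rule for the
map $\zeta(z,v)$:
$$\partial^\beta\mathcal A_{\chi_0b_\lambda}g=
\sum_{\beta'\le\beta}\binom\beta{\beta'}\sum_{|\beta''|\le|\beta'|}
\mathcal A_{b^\lambda_{\beta'\beta''}}(\partial^{\beta''}g),\qquad
b^\lambda_{\beta'\beta''}=\chi_0\,w_{\beta'\beta''}\,
\partial_z^{\beta-\beta'}b_\lambda .$$
By Lemma~\ref{Amplitude},
$$[b^\lambda_{\beta'\beta''}]_\lambda\le c_p\,\lambda^{-1}\,|\beta-\beta'|!\,
\mu_{|\beta-\beta'|}\,\|w_{\beta'\beta''}\|_{C^2}.$$
Apply Lemma~\ref{Gain} to each term and sum over $\beta''$ by
Lemma~\ref{Calculus}(b). This gives
\begin{align*}
\Big|\partial^\beta\sum_\lambda\mathcal A_{b_\lambda}g\Big|_{\alpha+1,V}
&\le c_p\|g\|_{p,\alpha;U}\sum_{\beta'\le\beta}\binom\beta{\beta'}
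|\beta-\beta'|!\,|\beta'|!\,\mu_{|\beta-\beta'|}\,\mu_{|\beta'|}\\
&\le c_p\,|\beta|!\,\mu_{|\beta|}\,\|g\|_{p,\alpha;U},
\end{align*}
which is (I).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{LocalEstimate}(b)]
The forms $e_J$ are of class $\mu$ wherever $\M$ is, so it suffices to consider
functions. The function $\chi^s=\exp(\Delta/4s)\chi$ is smooth in
$(1/s,Z)\in[0,1]\times\R^{n'}$. Hence on $\Omega$ the operator $S$ is
pseudodifferential of order $0$, and it differs from multiplication by $\chi$ by
an operator of order $-1$. From \eqref{cutoff},
\begin{equation}\label{gauss}
|\chi^s(Z+iY)|\le Ce^{C|s||Y|^2}\qquad\text{for }|\arg s|\le\pi/4 .
\end{equation}

For real $s\geq1$ we have $|\chi^s|\le Ce^{-c's}$ in a complex neighborhood of
any real point outside $\supp\chi$. The same holds for $\chi^s-1$ near the
points of $W$. So $F_g$, respectively $F_g-(\chi_1g)(y)$, is holomorphic in a
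fixed smaller neighborhood and is bounded there by $C\|g\|_{-a}$. Restricting to
$\M$, we obtain the two assertions on negligibility.

The kernel of $\chi_1g\mapsto F_g$ is a multiple of the oscillatory integral
$\int e^{i(y-y')\cdot\theta}\chi^{\langle\theta\rangle}(Z)\,d\theta$. Consider a
point where $y-y'=y_0\ne0$. Insert the factor $e^{-\epsilon'\theta\cdot\theta}$,
move the contour to $\theta+i\epsilon|\theta|y_0$ with $\epsilon$ small, and let
$\epsilon'\to0$. By \eqref{gauss} the new integrand is $O(e^{-c'|\theta|})$ for
$(Z,y')$ in a complex neighborhood of the point. So the kernel is real analytic
for $y\ne y'$, and (II) follows.

To prove (I), let $\|g\|_{p,\gamma;U}\le1$. By Lemma~\ref{Calculus}(b), applied
to the map $y\mapsto Z$, it suffices to show that
\begin{equation}\label{ambient}
\big|(\partial_Z^\beta F_g)|_\M\big|_{\gamma,V}\le C^{k+1}k!\,\mu_k
\qquad\text{for }k=|\beta|\le p .
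\end{equation}
By Leibniz' rule, $\partial^\beta_ZF_g$ is a sum of $2^k$ terms
$$F_{\beta'}=(2\pi)^{-d}\int e^{iy\cdot\theta}\,
\partial^{\beta'}\chi^{\langle\theta\rangle}(Z)\;
\widehat{\partial^{\beta-\beta'}g}(\theta)\,d\theta ,$$
where $g$ is regarded as a function of $y$ alone. Let $l=|\beta'|$. We use the
inclusions
$\Lambda^{1+\gamma/2}\subset\Gamma^{0,\gamma}\subset\Lambda^{\gamma/2}$ and the
continuity of pseudodifferential operators on H\"older spaces
\cite[Ch.~VI, \S5.3]{S2}.

If $l=0$, then $F_{\beta'}|_\M$ is the sum of $\chi\,\partial^\beta g$ and an
operator of order $-1$ applied to $\partial^\beta g$. That operator maps
$\Lambda^{\gamma/2}$ to $\Lambda^{1+\gamma/2}$. So the norm is at most
$Ck!\,\mu_k$.

If $1\le l\le2d+8$, then $F_{\beta'}|_\M$ is one of finitely many operators of
order $0$ applied to $\partial^{\beta-\beta'}g$. This function has
$\Lambda^{1+\gamma/2}$ norm at most $Ck!\,\mu_k$, and we get the same bound.

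Let $l>2d+8$. Cauchy's inequality with radius $(l/s)^{1/2}$ and \eqref{gauss}
give $|\partial^{\beta'}\chi^s|\le C^{l+1}l!^{1/2}s^{l/2}$. Put
$j=k-\lfloor l/2\rfloor+d+3$. Then $j\le k$, and so
$|\hat g(\theta)|\le C^{j+1}j!\,\mu_j\langle\theta\rangle^{-j}$. Hence
$$\|F_{\beta'}\|_{C^2}\le C^{k+1}l!^{1/2}\int
\langle\theta\rangle^{k-l/2+2}|\hat g|\,d\theta
\le C^{k+1}\,l!^{1/2}\,j!\,\mu_j\le C^{k+1}k!\,\mu_k .$$
This proves \eqref{ambient}.
\end{proof}

\section{Construction and boundedness of $\bR_r$ and $\bH_r$.}\label{Global}

We use the following form of the Hodge theorem (\cite{K} for hypersurfaces,
\cite{HN} and \cite{SW} in higher codimension). Fix a hermitian metric and let
$r\in\Y$. The Kohn Laplacian on $(0,r)$-forms has a finite-dimensional kernel,
which consists of smooth forms. Its Green operator $\mathcal G_r$ maps $H^s$ to
$H^{s+1}$ for all $s$. Let $\Pi_r$ be the harmonic projection, and let
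$\bK_r=\db^*\mathcal G_r$ and $\bK_{r+1}=\mathcal G_r\db^*$. Then
\begin{equation}\label{hodge}
I=\db\bK_r+\bK_{r+1}\db+\Pi_r .
\end{equation}
In particular $\db\bK_k\db=\db$ for $k=r,r+1$. On exact forms $\bK_k$ gives the
solution of least $L^2$ norm. These operators will enter our construction only
inside negligible terms.

\begin{proposition}\label{Inverse}
Let $k\in\Y$ or $k-1\in\Y$. There is an operator $T_k$ from degree $k$ to degree
$k-1$ such that $\db T_k\db=\db$ and $T_k$ has type $(\alpha,\alpha+1)$ for all
$0<\alpha<1$. If $k-1\in\Y$, then $T_k\db$ has type $(\alpha,\alpha)$.
\end{proposition}

\begin{proof}
We put $T_0=T_{\nu+1}=0$ and assume $1\le k\le\nu$.

Let $r\in\Y$, and consider the operator $P=S\widetilde A$ in degrees $r$ and
$r+1$. The sets $\Omega_1$ and $\M\setminus\supp\chi$ cover $\M$. So by
Proposition~\ref{LocalEstimate}, $P$ has type $(\alpha,\alpha+1)$ on all of $\M$.
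In degree $r$, the operator $\widetilde A\db$ differs from $I-\db\widetilde A$
by an operator that is negligible on $\Omega_1$. Hence $P\db$ has type
$(\alpha,\alpha)$ in degree $r$.

Cover $\M$ by finitely many of the sets $W$, say $W_1,\dots,W_J$, and let
$P^1,\dots,P^J$ be the corresponding operators. By
Proposition~\ref{LocalEstimate} and \eqref{ideal},
\begin{equation}\label{almost}
I-\db P^i-P^i\db\ \text{ is negligible on $W_i$ in degree $r$.}
\end{equation}
Composing with $\db$ on the right or on the left, we see that $\db-\db P^i\db$
is negligible on $W_i$ in degrees $r-1$ and $r$.

Take $r=k-1$ if $k-1\in\Y$, and $r=k$ otherwise. We patch the operators $P^i$ by
multiplying their errors. In degree $k$ put
$$Q=\sum_{l\ge1}\ \sum_{i_1<\dots<i_l}(-1)^{l-1}
P^{i_1}\db P^{i_2}\cdots\db P^{i_l},$$
so that
$$I-\db Q=(I-\db P^1)\cdots(I-\db P^J).$$
Then $Q$ has type $(\alpha,\alpha+1)$. If $k-1\in\Y$, then $Q\db$ has type
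$(\alpha,\alpha)$. Since $(I-\db P^j)\db=\db(I-P^j\db)$, we have for every $i$
$$\db-\db Q\db=\prod_{j<i}(I-\db P^j)\cdot(\db-\db P^i\db)\cdot
\prod_{j>i}(I-P^j\db).$$
By \eqref{ideal} this operator is negligible on each $W_i$, and hence on $\M$.

It remains to remove this error. The operator
$\mathcal N=(\db-\db Q\db)\bK_k$ is negligible, and $\db Q=I-\mathcal N$ on exact
currents. The values of $\mathcal N$ are exact, so
$\mathcal N=\db\bK_k\mathcal N$. Since $\M$ is everywhere of some class $\mu$, a
negligible operator is smoothing. Hence $\bK_k\mathcal N$ is compact from $L^2$
to $H^1$.

The linear combinations of exterior products of the $\db Z_j$, with coefficients
polynomial in $Z$, are dense in the smooth forms. So we can approximate
$\bK_k\mathcal N$ in norm by an operator $F=\sum(\,\cdot\,,f_j)\,g_j$ of finite
rank, with $f_j$ smooth and $g_j$ of this polynomial form. Such an $F$ is
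negligible. We choose it so that
$$E=\mathcal N-\db F=\db(\bK_k\mathcal N-F)$$
has norm less than $1$ on $L^2$. Then $I-E$ has the inverse $I+E'$ on currents,
where $E'=E+E(I-E)^{-1}E$ is negligible and has exact values. Put
$$T_k=(Q+F)(I+E').$$
If $f$ is exact, then so is $(I+E')f$, and therefore
$\db T_kf=(I-E)(I+E')f=f$. By \eqref{ideal}, $T_k-Q$ is negligible. So $T_k$ and
$T_k\db$ have the required types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Put $\bR_k=T_k(I-T_{k+1}\db)$ if $k\in\Y$, and $\bR_k=T_k$ if $k\notin\Y$ and
$k-1\in\Y$. By Proposition~\ref{Inverse}, $\bR_k$ has type $(\alpha,\alpha+1)$.
This is the first estimate in \eqref{estimate}. Taking $\mu$ such that $\M$ is
everywhere of class $\mu$, we obtain (ii).

In both cases $\bR_k\db=T_k\db$. Hence \eqref{homotopy} holds with
$$\bH_r=(I-\db T_r)(I-T_{r+1}\db).$$
The identities $\db T_k\db=\db$ give $\db\bH_r=0$ and $\bH_r\db=0$. For closed
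$f$ we have $\bH_rf=f-\db T_rf$. So $\bH_r$ is a projection, and a closed current
lies in its kernel if and only if it is exact. By \eqref{hodge},
$\bH_r=\bH_r\Pi_r\bH_r$ and $\bH_r$ is injective on harmonic forms. Its rank is
therefore $\dim H^{0,r}(\M)$, and (i) is proved.

To estimate $\bH_r$, let $P^i$ be the operators in \eqref{almost} for this $r$,
and put
$$\mathcal H=\prod_{i=1}^J(I-\db P^i-P^i\db).$$
Every factor has type $(\alpha,\alpha)$, and the $i$-th factor is negligible on
$W_i$. So $\mathcal H$ is negligible. Every factor changes a closed current by an
exact one. Hence $\bH_r=\bH_r\mathcal H\bH_r$. Since $\bH_r$ has type
$(\alpha,\alpha)$, it is negligible by \eqref{ideal}. This gives the second
estimate in \eqref{estimate}.
\end{proof}

\section{Irregularity of the canonical solution.}

\begin{proof}[Proof of Theorem~\ref{Canonical}]
The quadric
$$\mathcal Q=\{[x:x']\in\C\mathbb P^{2q+1}:\ x,x'\in\C^{q+1},\ |x|=|x'|\}$$
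has a Levi form of signature $(q,q)$. Let $\mathbb T=\C/(\mathbb Z+i\mathbb Z)$,
with coordinate $w$. Then $\M=\mathcal Q^m\times\mathbb T$ is compact, real
analytic and $q$-pseudoconcave, and it has codimension $m$. We use the product
of the Fubini--Study metrics and the flat metric with $|d\bar w|=1$. On
functions, the Kohn Laplacian of $\M$ is $\Box'+\Box''$. Here $\Box'$ is the
Kohn Laplacian of $\mathcal Q^m$ and $\Box''=-\partial_w\partial_{\bar w}$.

The circle acts on the first factor $\mathcal Q$ by
$[x:x']\mapsto[e^{i\theta}x:x']$. This action is free, isometric, CR and
transversal to $T^c(\mathcal Q)$. Near an orbit choose product coordinates
$(b,\theta)$ such that $T^c(\mathcal Q)$ is spanned by fields
$\partial/\partial b_j+O(|b|)\,\partial/\partial\theta$. If $\chi$ is a bump
function, then $\chi(\sqrt k\,b)e^{ik\theta}$ has Rayleigh quotient $O(k)$ for
$\Box'$.

The operator $\Box'$ has compact resolvent and commutes with the action. So for
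each large $k$ it has a normalized eigenfunction $e_k$ of weight $k$ with
eigenvalue $\lambda_k\le Ck$. The $e_k$ are orthogonal, hence
$\lambda_k\to\infty$. By the Sobolev estimates for the Green operator, each
$C^l$ norm of $e_k$ grows at most polynomially in $k$. Choose $k_0$ so large
that for $k\ge k_0$ we have $\lambda_k\ge1$ and no nonzero harmonic $(0,1)$-form
on $\M$ has weight $k$.

Let $\phi\ge0$ be a smooth function on $\mathbb T$ that vanishes on a disc
$\mathcal D$ but not identically. Put
$$g=\sum_{k\ge k_0}e^{-\sqrt k}\,e_k\,\phi(w)\,d\bar w,\qquad f=\db g,\qquad
U=\mathcal Q^m\times\mathcal D .$$
Then $f$ is smooth and exact, and it vanishes on $U$. By \eqref{hodge} the
solution of least norm is $u=g-\db\mathcal G_0\db^*g$. We have
$$\mathcal G_0\db^*(e_k\phi\,d\bar w)=-e_k\,\partial_w(\lambda_k+\Box'')^{-1}\phi .$$
Hence the coefficient of $d\bar w$ in $u$ is
\begin{equation}\label{coefficient}
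\sum_{k\ge k_0}e^{-\sqrt k}\,\lambda_k\,e_k\cdot(\lambda_k+\Box'')^{-1}\phi .
\end{equation}

Fix $w_0\in\mathcal D$. The heat kernel of $\mathbb T$ is positive, and it is at
least $c'e^{-C/t}$ for $t\le1$. Therefore
$$(\lambda_k+\Box'')^{-1}\phi\,(w_0)\ge c'\int_0^1e^{-\lambda_kt-C/t}\,dt
\ge c''e^{-C'\sqrt k}.$$
So on $\mathcal Q^m\times\{w_0\}$ the component of weight $k$ of
\eqref{coefficient} has $L^2$ norm at least $c''e^{-(C'+1)\sqrt k}$.

Suppose that $u$ is of Gevrey class $s$ on $U$. Repeated integration by parts
along the orbits then bounds the same component by $Ce^{-\epsilon k^{1/s}}$ for
some $\epsilon>0$. The two bounds are compatible only if $s\ge2$.
\end{proof}

For the same form $f$, Theorem~\ref{Main} gives the solution $\bR_2(f)$, which
is real analytic on $U$.

\end{document}
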